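\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathscr{G}}
\newcommand{\Ltwo}{\mathscr{L}_2}
\newcommand{\Sob}{\mathscr{W}_2}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\bl}{\bar\lambda}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Inverse eigenvalue problems for periodic-parabolic Sturm--Liouville equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the heat equation on an interval with a time-periodic potential, we solve the problem of recovering the equation and its boundary conditions:
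\begin{enumerate}[1)]
\item from the boundary values of the Floquet solutions and their adjoints, for Robin or dynamic boundary conditions;
\item from two spectra.
\end{enumerate}
In both cases the data are characterized completely, for coefficients of Gevrey order less than two in time. Besides the classical asymptotics, the only conditions are ordering and the positivity of explicit Wronskians of the data. The problems are not self-adjoint, and the solvability of the main equation is derived from total positivity.
\end{abstract}

\section{Introduction}

We study inverse eigenvalue problems for the equation
\begin{equation}\label{eq:main}
u_t=u_{xx}-q(x,t)u,\qquad x\in[0,\pi],\ t\in\mathbb R,
\end{equation}
with the boundary condition
\begin{equation}\label{eq:left}
u_x(0,t)-h(t)u(0,t)=0
\end{equation}
and one of the two conditions
\begin{align}
&u_x(\pi,t)+H(t)u(\pi,t)=0, &&(d=0)\label{eq:robin}\\
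&u_x(\pi,t)+H(t)u(\pi,t)=w(t),\quad \dot w+H_1(t)w=\rho(t)u(\pi,t). &&(d=1)\label{eq:dyn}
\end{align}
The coefficients are real and $T$-periodic in $t$, $q(\cdot,t)\in\Ltwo(0,\pi)$ and $\rho(t)>0$. As functions of $t$ they belong to the Gevrey class $\G$ of a fixed order $\sigma\in[1,2)$; for $\sigma=1$ this means analyticity. We call this a problem of type $d$. A number $\lambda$, defined modulo $2\pi i/T$, is an \emph{eigenvalue} if there is a nontrivial \emph{Floquet solution}, $u(x,t+T)=e^{-\lambda T}u(x,t)$.

If the coefficients do not depend on $t$, the substitution $u=e^{-\lambda t}y(x)$ gives $-y''+qy=\lambda y$, and \eqref{eq:dyn} becomes
\[
\lambda(y'(\pi)+Hy(\pi))=H_1y'(\pi)+H_2y(\pi),\qquad H_2=HH_1-\rho .
\]
In this case one knows exactly which sequences are spectral data. For $d=0$ the theory is due to Borg, Marchenko, Gel'fand, Levitan and Gasymov \cite{Borg,GL,LG,Marchenko}. For $d=1$ the operator model is in \cite{Fulton}, and the characterization was found by Guliyev \cite{G05}. It has since been extended to rational Herglotz--Nevanlinna boundary conditions \cite{G20}. These theorems depend on self-adjointness. Without it one has reconstruction procedures and local solvability \cite{CB}, but global results generally include the solvability of the main equation among the hypotheses (see \cite{FY}).

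For time-dependent coefficients much is known about the direct problem. The principal eigenvalue is treated in \cite{Hess}, and Floquet theory in one space dimension was developed by Chow, Lu and Mallet-Paret \cite{CLM94,CLM95}. Krichever \cite{Krichever} studied the spectral curves of heat operators periodic in both variables. The literature on recovering time-dependent coefficients from boundary measurements concerns uniqueness and stability; see \cite{Buisson,CK,Feiz} and the references there. We know of no earlier description of the data that can occur.

Such a description is the aim of this paper. The adjoint problem consists of $-v_t=v_{xx}-qv$, condition \eqref{eq:left}, and either \eqref{eq:robin} or
\begin{equation}\label{eq:adj}
v_x(\pi,t)+Hv(\pi,t)=\rho z,\qquad -\dot z+H_1z=v(\pi,t).
\end{equation}
The pairing $[u,v]=\int_0^\pi uv\,dx+wz$, with no last term if $d=0$, does not depend on $t$. We shall see that the eigenvalues are real and simple, and that the Floquet solutions $u_n$, $v_n$ $(n\in\Zp=\{0,1,\dots\})$ of the two problems do not vanish at $x=0$. The \emph{spectral data} are the periodic \emph{eigenvalue functions} and \emph{norming functions}
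\begin{equation}\label{eq:data}
\lambda_n(t):=-\frac{\partial_tu_n(0,t)}{u_n(0,t)},\qquad
\gamma_n(t):=\frac{[u_n,v_n]}{u_n(0,t)v_n(0,t)} .
\end{equation}
The mean value $\bl_n$ of $\lambda_n(t)$ is the $n$th eigenvalue. For time-independent coefficients, \eqref{eq:data} are the usual eigenvalues and norming constants. Up to normalization, the boundary values $u_n(0,t)$ and $v_n(0,t)$ are
\[
a_n(t)=\exp\Big(-\int_0^t\lambda_n(s)\,ds\Big),\qquad b_n(t)=\frac1{\gamma_n(t)a_n(t)}.
\]
For a finite set $I\subset\Zp$, listed in increasing order, put $V_I=\prod_{i,j\in I,\,i<j}(\bl_j-\bl_i)$ and
\[
\Delta_I(t)=\frac{\det[(-\partial_t)^pa_j]}{V_I\prod_{j\in I}a_j},\qquad
\Delta^*_I(t)=\frac{\det[\partial_t^{\,p}b_j]}{V_I\prod_{j\in I}b_j}\qquad(0\le p<|I|,\ j\in I).
\]
Our main result, Theorem~\ref{thm:main}, says that \emph{real periodic functions $\lambda_n,\gamma_n$ are the spectral data of a problem of type $d$ if and only if}
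\begin{gather}
\lambda_n=(n-d)^2+\omega+\zeta_n,\quad \gamma_n=\frac\pi2+\frac{\zeta_n'}{n+1},\qquad \omega\in\G,\quad\{\zeta_n\},\{\zeta'_n\}\in\G(l_2),\tag{A}\\
\bl_0<\bl_1<\cdots,\qquad \gamma_n(t)>0,\tag{B}\\
\inf_{n,t}\Delta_{\{0,\dots,n\}}(t)>0,\qquad \inf_{n,t}\Delta^*_{\{0,\dots,n\}}(t)>0,\tag{C}
\end{gather}
\emph{and that this problem is unique.} For constant data $\Delta_I=\Delta_I^*=1$, and we recover the Gel'fand--Levitan theorem and \cite[Theorem 5.1]{G05}. In general (C) says that $\{a_n(t)\}$ and $\{b_n(-t)\}$ are Descartes systems \cite{KS}, in a uniform sense. Theorem~\ref{thm:two} is the corresponding two-spectra theorem. There the interlacing condition is supplemented by the requirement that the two spectra together generate one Descartes system.

Several tools come from earlier work. Transformation operators for \eqref{eq:main} go back to Colton \cite{Colton}, and our main equation is a form of the Zakharov--Shabat dressing \cite{ZS}. For finite soliton potentials of the heat operator, regularity is known to follow from total positivity by the Cauchy--Binet formula \cite{BPP,KW}. The right boundary condition is read off from a Gram matrix, as in \cite{G05}. The main new steps are a positivity theorem for infinite Wronskians (Lemma~\ref{lem:closure}) and a two-sided comparison of the determinant of the main equation with a self-adjoint one (Lemma~\ref{lem:compare}).

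Section~\ref{sec:prelim} contains the transformation operators and the asymptotics, and Section~\ref{sec:wr} treats infinite Wronskians. The necessity of (A)--(C) is proved in Section~\ref{sec:nec}, uniqueness in Section~\ref{sec:eq}, and sufficiency in Section~\ref{sec:rec}. Sections~\ref{sec:twoprob} and~\ref{sec:two} deal with two spectra.

\section{Preliminaries}\label{sec:prelim}

For a Banach space $X$, let $\G(X)$ consist of the functions $f(t)=\sum\hat f(\eta)e^{i\eta t}$, $\eta\in\frac{2\pi}T\mathbb Z$, such that
\[
\|f\|_r:=\sum_\eta\|\hat f(\eta)\|_X\,e^{r|\eta|^{1/\sigma}}<\infty\quad\text{for some }r>0 .
\]
We write $\G=\G(\mathbb C)$. Our assumption is $q\in\G(\Ltwo)$ and $h,H,H_1,\rho\in\G$. Solutions are understood to be $C^1$ functions of $t$ with values in $\Sob^2(0,\pi)$.

We use the following standard facts. A periodic $f$ is in $\G(X)$ if and only if $\|\partial_t^kf\|_X\le C^{k+1}k!^\sigma$ for some $C$. This property is preserved by holomorphic maps of Banach spaces and by solving linear ordinary differential equations. Also $\|fg\|_r\le\|f\|_r\|g\|_r$, and $\|\dot f\|_{r'}\le C(r-r')^{-\sigma}\|f\|_r$ for $r'<r$. Finally, since $\sigma<2$, a Fourier multiplier of size $O(e^{C\sqrt{|\eta|}})$ is bounded from $\|\cdot\|_r$ to $\|\cdot\|_{r'}$.

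The symbol $l_2(n)$ denotes a sequence of periodic functions whose norms $\|\cdot\|_r$ are square summable for some $r$, that is, an element of $\G(l_2)$. The symbol $O(\cdot)$, applied to periodic functions, also refers to such a norm. We decrease $r$ finitely many times without comment.

For real $\lambda$ and $\alpha\in\G$ put
\[
(C^\pm_\lambda\alpha)(x,t)=\sum_\eta\hat\alpha(\eta)e^{i\eta t}\cos\big(x\sqrt{\lambda\mp i\eta}\,\big).
\]
The function $e^{\mp\lambda t}C_\lambda^\pm\alpha$ solves $\pm u_t=u_{xx}$, $u_x(0,t)=0$. A kernel $K(x,y,t)$, $0\le y\le x\le\pi$, is identified for each $t$ with the Volterra operator $f\mapsto\int_0^xK(x,y,t)f(y)\,dy$.

\begin{lem}\label{lem:transf}
There is a continuous kernel $K$, of class $\G$ in $t$, with
\begin{equation}\label{eq:Kxx}
K(x,x,t)=h(t)+\frac12\int_0^xq(y,t)\,dy,
\end{equation}
such that $e^{-\lambda t}(1+K)C^+_\lambda\alpha$ is the only solution of \eqref{eq:main}, \eqref{eq:left} in $e^{-\lambda t}\G(\Sob^2)$ with $u(0,t)=e^{-\lambda t}\alpha(t)$. The same holds for the adjoint equation, with a kernel $L$ and the solutions $e^{\lambda t}(1+L)C_\lambda^-\alpha$.
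\end{lem}

\begin{proof}
In the variables $\xi=(x+y)/2$, $\zeta=(x-y)/2$ consider
\[
K=h+\frac12\int_0^\xi q+\frac12\int_0^\zeta q+\int_0^\xi\!\!\int_0^\zeta\big(\partial_t+q(\xi'+\zeta',t)\big)K\,d\zeta'd\xi' .
\]
To estimate the $m$th term of the Neumann series, use the weight $e^{-m(\xi+\zeta)}$ in the maximum norm and lower $r$ by $r/2m$ at each step. One step then has norm at most $Cm^{\sigma-2}+Cm^{-1}$. So the $m$th term is $O\big(e^{\pi m}(Cm^{\sigma-2})^m\big)$, and the series converges, uniformly for $\|q\|_r$, $\|h\|_r$ bounded.

If $q$ is smooth in $x$, then $K$ satisfies \eqref{eq:Kxx} and
\begin{equation}\label{eq:Kpde}
K_t=K_{xx}-K_{yy}-qK,\qquad K_y(x,0,t)=0 .
\end{equation}
Integrating by parts twice, we find that $e^{-\lambda t}\varphi$, where $\varphi=(1+K)C_\lambda^+\alpha$, satisfies \eqref{eq:main} and \eqref{eq:left}. Equivalently,
\begin{equation}\label{eq:int}
\varphi=(1+hx)\alpha+\int_0^x(x-y)(\partial_t+q-\lambda)\varphi\,dy .
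\end{equation}
This identity extends to $q\in\G(\Ltwo)$ by approximation. The same estimate, with the weight $e^{-mx}$, shows that \eqref{eq:int} has only one solution. For the adjoint equation reverse the time.
\end{proof}

Put $\mathcal H=\Ltwo(0,\pi)\oplus\mathbb C^d$, with the standard bilinear form $\langle\cdot,\cdot\rangle$. The \emph{states} of solutions $u$ and $v$ are $\mathbf u=(u,\tilde w)$ and $\mathbf v=(v,\tilde z)$, where $\tilde w=w/\sqrt\rho$ and $\tilde z=\sqrt\rho\,z$. Thus $[u,v]=\langle\mathbf u,\mathbf v\rangle$. The weak form of the problem is $\langle\dot{\mathbf u},\mathbf v\rangle+\int u_xv_x\,dx+\mathfrak b_t(\mathbf u,\mathbf v)=0$ for all $\mathbf v\in\Sob^1\oplus\mathbb C^d$, where
\begin{align*}
\mathfrak b_t(\mathbf u,\mathbf v)={}&\int_0^\pi quv\,dx+hu(0)v(0)+Hu(\pi)v(\pi)\\
&-\sqrt\rho\,\big(\tilde wv(\pi)+u(\pi)\tilde z\big)+\Big(H_1+\frac{\dot\rho}{2\rho}\Big)\tilde w\tilde z .
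\end{align*}
The second line is absent for $d=0$. The form is symmetric, so reversing the time turns the adjoint problem into a problem of type $d$. For $\theta\in[0,1]$, the form $\theta\mathfrak b_t+(1-\theta)\mathfrak b_0$ also defines a problem of type $d$. We denote it by $\cP^\theta$.

Let $\nu_n=\max(n-d,0)$. For $n\ge d$ let $e_n\in\mathcal H$ be the normalized function $\cos\nu_nx$, and let $e_0=(0,1)$ if $d=1$. These vectors form an orthonormal basis. The value of a vector of $\mathcal H$ at a point $x$ means the value of its first component.

\begin{lem}\label{lem:asym}
For large $N$ the following statements hold.
\begin{enumerate}[(i)]
\item For $n\ge N$ there are real Floquet solutions $u_n$, $v_n$ with real eigenvalues $\bl_N<\bl_{N+1}<\cdots$. Their states are scalar multiples of vectors $X_n,Y_n\in\G(\Sob^2\oplus\mathbb C^d)$, which are $O(n^2)$ in this space and satisfy $\langle X_n,Y_n\rangle=1+O(n^{-2})$ and
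\begin{equation}\label{eq:ends}
X_n(x,t)=e_n(x)+\frac{l_2(n)}n,\quad Y_n(x,t)=e_n(x)+\frac{l_2(n)}n\qquad(x=0,\pi).
\end{equation}
The functions \eqref{eq:data} satisfy {\rm(A)} with $\omega=\frac2\pi\big(h+H+\frac12\int_0^\pi q\,dx\big)$.
\item There are $N$-dimensional spaces $\mathcal U$, $\mathcal V$ of solutions of the problem and of its adjoint, with real bases, which are invariant under the shift $t\mapsto t+T$ and dual under $[\cdot,\cdot]$. All other Floquet solutions lie in these spaces, and their eigenvalues have real parts less than $\bl_N$. For each $t$ the states of a basis of $\mathcal U$, together with the $X_n$, form a Riesz basis of $\mathcal H$. The same is true of $\mathcal V$ and the $Y_n$.
\item For the family $\cP^\theta$ these objects are continuous in $\theta$. The numbers $N$, $r$ and square summable majorants of the terms $l_2(n)$ can be chosen independently of $\theta$.
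\end{enumerate}
\end{lem}

\begin{proof}
We use the method of similar operators (cf.\ \cite{Friedrichs}). In the basis $\{e_n\}$ the problem reads $\dot{\mathbf u}+(\Lambda+B)\mathbf u=0$, where $\Lambda=\operatorname{diag}(\nu_n^2)$ and $B_{mn}=\mathfrak b_t(e_m,e_n)$. We have $\|B_{mn}\|_r\le B_0$ for some constant $B_0$. Write $m\sim n$ if $m=n$ or $m,n<N$, and put
\[
s_n=\sum_{m\not\sim n}|\nu_m^2-\nu_n^2|^{-1}.
\]
Then $s_n=O(n^{-1}\log n)$ and $\sup_ns_n=O(N^{-1}\log N)$.

For a matrix $Z$ with entries in $\G$, let $A$ be its block diagonal part. Let $R_{mn}=-(\partial_t+\nu_m^2-\nu_n^2)^{-1}Z_{mn}$ for $m\not\sim n$, and $R_{mn}=0$ otherwise. Since $\|R_{mn}\|_r\le\|Z_{mn}\|_r/|\nu_m^2-\nu_n^2|$, the map
\[
Z\mapsto B+BR-RA
\]
is a contraction of the ball $\sup_{m,n}\|Z_{mn}\|_r\le2B_0$ when $\sup s_n$ is small. At its fixed point, which is real, $X=1+R$ satisfies
\[
\dot X+(\Lambda+B)X=X(\Lambda+A).
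\]
Hence $Xc$ solves the problem whenever $c$ has finitely many nonzero components and $\dot c+(\Lambda+A)c=0$. Indeed, the columns $X_n$ have entries $O(m^{-2})$ as $m\to\infty$, so they lie in $\G(\Sob^1\oplus\mathbb C^d)$. The weak equation then gives the boundary conditions and the bound in $\Sob^2$. The Hilbert--Schmidt norm of $R$ is $O(N^{-1/2})$, so $X(t)$ is invertible.

The first block of $\Lambda+A$ gives $\mathcal U$. The other blocks give solutions $u_n$ with states $X_n\exp(-\int_0^t(\nu_n^2+A_{nn}))$, and $|\bl_n-\nu_n^2|\le2B_0$. The adjoint problem gives $Y$, $\mathcal V$ and $v_n$. Since $\langle X_n,Y_n\rangle=1+O(n^{-2})$ is not zero and $[u_n,v_n]$ is constant, $v_n(x,t+T)=e^{\bl_nT}v_n(x,t)$.

Suppose that $\re\lambda\ge\nu_N^2-2B_0$ and that $c$ is a periodic solution of $\dot c+(\Lambda+A-\lambda)c=0$ in the first block. Then
\[
\max_t|c_m|\le\frac{4B_0}{\nu_N^2-\nu_m^2}\sum_{l<N}\max_t|c_l|,
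\]
and summing over $m<N$ gives $c=0$. So the eigenvalues belonging to $\mathcal U$, and likewise to $\mathcal V$, lie to the left of $\bl_N$. The pairing is invariant under the shift, so different blocks are orthogonal. As $X$ and $Y$ are invertible, $\mathcal U$ and $\mathcal V$ are dual. Any Floquet solution is orthogonal to all $v_n$ but at most one. After subtracting a multiple of that $u_n$ and an element of $\mathcal U$, it is orthogonal to all columns of $Y$ and hence is zero. This proves (ii).

The fixed point equation gives $Z_{mn}=B_{mn}+O(s_n)$ for $n\ge N$, uniformly in $m$. By Bessel's inequality $A_{nn}=\omega+l_2(n)$. Moreover,
\[
R_{mn}=-\frac{B_{mn}+O(n^{-1}\log n)}{\nu_m^2-\nu_n^2}\qquad(m\ne n).
\]
Therefore $X_n(0,t)=e_n(0)-\mathfrak b_t(G_n,e_n)+O(n^{-2}\log^2n)$, where
\[
G_n=\sum_{m\ne n}\frac{e_m(0)e_m}{\nu_m^2-\nu_n^2}
=\frac{\cos\nu_nx}{2\pi\nu_n^2}-\frac{(\pi-x)\sin\nu_nx}{\pi\nu_n}.
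\]
Bessel's inequality gives $\mathfrak b_t(G_n,e_n)=l_2(n)/n$. The point $x=\pi$ and the vectors $Y_n$ are treated in the same way. Now (A) follows from
\[
\lambda_n=\nu_n^2+A_{nn}-\partial_t\log X_n(0,t),\qquad
\gamma_n=\frac{\langle X_n,Y_n\rangle}{X_n(0,t)Y_n(0,t)} .
\]
Statement (iii) holds because $B$ is affine in $\theta$ and the contraction is uniform.
\end{proof}

Subtracting $\omega(t)$ from $q$ and $H_1$ multiplies all solutions by $\exp\int_0^t\omega$. This subtracts $\omega$ from every $\lambda_n$ and does not change $\gamma_n$, $\Delta_I$ or $\Delta_I^*$. \emph{We therefore assume $\omega=0$ in all proofs below.} Then $\omega=0$ for every $\cP^\theta$ as well.

\section{Infinite Wronskians}\label{sec:wr}

By a \emph{system} we mean a sequence of real functions $a_j=e^{-\bl_jt}\alpha_j(t)$, $j\in\Zp$, such that
\[
\bl_0<\bl_1<\cdots,\qquad |\bl_j-\nu_j^2|+\|\alpha_j-1\|_r\le\varepsilon_j,\qquad\{\varepsilon_j\}\in l_2 .
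\]
The $\alpha_j$ are allowed to have zeros. A sequence of systems \emph{converges} to a system if they all have the same $r$ and $\varepsilon_j$, and each $\bl_j$ and $\alpha_j$ converges, the latter in $\|\cdot\|_r$. Under (A) and (B), both $\{a_n(t)\}$ and $\{\frac\pi2b_n(-t)\}$ are systems, and $\Delta_I^*(-t)$ is the function $\Delta_I$ of the second one.

For finite $I$ put
\[
W_I=\det[(-\partial_t)^pa_j],\qquad D_I=\frac{W_I}{V_I}\prod_{j\in I}e^{\bl_jt+1-\alpha_j},\qquad W_\emptyset=D_\emptyset=1 .
\]
If all $\alpha_j$ are positive, then $D_I=\Delta_I\prod_{j\in I}\alpha_je^{1-\alpha_j}$. The factors here are $1+O(\varepsilon_j^2)$, so the product lies between two positive constants. We give the set of all subsets of $\Zp$ the compact product topology.

\begin{lem}\label{lem:cont}
The function $D_I(t)$ extends continuously to all pairs $(I,t)$ with $I\subset\Zp$. If systems converge, then their functions $D_I(t)$ converge uniformly in $(I,t)$. The same holds for $\Delta_I(t)$ if the limit system is positive.
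\end{lem}

\begin{proof}
For any $I$ and $m,j\in I$ put
\begin{equation}\label{eq:M}
p_j^I(\eta)=\prod_{k\in I\setminus\{j\}}\Big(1+\frac{i\eta}{\bl_k-\bl_j}\Big),\qquad
M^I_{mj}=\sum_\eta\hat\alpha_j(\eta)e^{i\eta t}p_j^I(\eta)\frac{i\eta}{\bl_m-\bl_j+i\eta},
\end{equation}
where the last fraction is $1$ for $m=j$. Let $I$ be finite, $P(z)=\prod_{k\in I}(z-\bl_k)$, and let $\ell_m$ be the Lagrange polynomials for the zeros of $P$. Then $W_I=V_I\det[\ell_m(-\partial_t)a_j]$. Evaluating $\ell_m$ at $\bl_j-i\eta$ gives
\[
\ell_m(-\partial_t)a_j=e^{-\bl_jt}\frac{P'(\bl_j)}{P'(\bl_m)}M^I_{mj}.
\]
Hence
\begin{equation}\label{eq:Hill}
D_I=\det\big[M^I_{mj}e^{1-\alpha_j}\big]_{m,j\in I}.
\end{equation}

We have $|\bl_m-\bl_j|\ge c|m^2-j^2|\ge c(m-j)^2$. Therefore, for every $I$,
\[
|p_j^I(\eta)|\le e^{C\sqrt{|\eta|}},\qquad |p_j^I(\eta)-1|\le\delta_j|\eta|e^{C\sqrt{|\eta|}},
\]
where $\delta_j=\sum_{m\ne j}|\bl_m-\bl_j|^{-1}=O(j^{-1}\log j)$. So the off-diagonal entries in \eqref{eq:Hill} are $O(\varepsilon_j/|m^2-j^2|)$, and the diagonal entries are $1+O(\varepsilon_j\delta_j+\varepsilon_j^2)$. These bounds are summable over $m$ and $j$, and they hold uniformly along a convergent sequence of systems.

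Extend the matrix by the identity outside $I$. Each entry is continuous in $(I,t)$ and converges uniformly when the systems converge. The assertions follow by dominated convergence in the trace norm.
\end{proof}

We abbreviate $I\cup\{i\}$ to $Ii$. For finite $I$ and $i<j$ outside $I$, Jacobi's identity for Wronskians reads
\begin{equation}\label{eq:Jacobi}
\dot W_{Ii}W_{Ij}-W_{Ii}\dot W_{Ij}=W_IW_{Iij}.
\end{equation}

\begin{lem}\label{lem:closure}
Let a system be the limit of systems for which $W_I(t)>0$ for all finite $I$ and all $t$. If its function $D_{\Zp}$ has no zeros, then $\min_{I,t}D_I(t)>0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cont}, $D_I\ge0$ for all $I$. We first show that no $D_I$ vanishes identically. For an approximating system and finite $I$, \eqref{eq:Jacobi} gives
\begin{equation}\label{eq:log}
-\partial_t\log\frac{W_{Ij}}{W_{Ii}}=(\bl_j-\bl_i)\frac{D_ID_{Iij}}{D_{Ii}D_{Ij}} .
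\end{equation}
The left side has mean value $\bl_j-\bl_i$, so the last quotient has mean value $1$. Let $l(I)$ be the mean value of $\log D_I$. Jensen's inequality gives $l(I)+l(Iij)\le l(Ii)+l(Ij)$. Thus $l(Ij)-l(I)$ does not increase when $I$ grows, and
\[
l(Ij)-l(I)\le l(\{j\})\le0,
\]
because $D_{\{j\}}=\alpha_je^{1-\alpha_j}\le1$. Hence $l(I)\ge l(\{0,\dots,n\})$ for all large $n$. By Lemma~\ref{lem:cont} and the hypothesis, $D_{\{0,\dots,n\}}\ge c>0$ for all large $n$ and all sufficiently close approximating systems. For these, $\max_tD_I\ge c$ for every finite $I$. By continuity the limit system satisfies $\max_tD_I\ge c$ for every $I\subset\Zp$.

Next, \eqref{eq:log} shows that $W_{Ij}/W_{Ii}$ decreases for an approximating system. Up to a constant factor it equals $e^{(\bl_i-\bl_j)t+\alpha_j-\alpha_i}D_{Ij}/D_{Ii}$. Comparing its values at $s<t\le s+T$, we obtain
\[
D_{Ij}(t)D_{Ii}(s)\le C_{ij}D_{Ii}(t)D_{Ij}(s),
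\]
where $C_{ij}$ depends neither on $I$ nor on the approximating system. By periodicity this holds for all $s$ and $t$. It passes to the limit system and to infinite $I$. Neither $D_{Ii}$ nor $D_{Ij}$ vanishes identically, so they have the same zeros. In other words, the zero set of $D_I$ does not change when an element of $I$ is exchanged for an element outside $I$.

Suppose that $D_I(t_0)=0$. If $I$ is infinite, finitely many exchanges make it contain any given $\{0,\dots,n\}$, and by continuity $D_{\Zp}(t_0)=0$. If $I$ is finite, exchanges make it disjoint from any given $\{0,\dots,n\}$, and by continuity $D_\emptyset=0$. Both conclusions are false. Compactness completes the proof.
\end{proof}

\begin{cor}\label{cor:all}
Under {\rm(A)--(C)}, all $\Delta_I(t)$ and $\Delta_I^*(t)$ lie between two positive constants.
\end{cor}

\begin{proof}
We show that $W_S>0$ for finite $S$, by induction on $j=\max S$ and, for fixed $j$, by downward induction on $|S|$. For $S=\{0,\dots,j\}$ this is part of (C). Otherwise write $S=Ij$ and choose $i<j$ outside $S$. The functions $W_I$, $W_{Ii}$ and $W_{Iij}$ are positive by induction. By \eqref{eq:Jacobi}, $W_S/W_{Ii}$ is strictly decreasing. It tends to zero as $t\to+\infty$ because $\bl_j>\bl_i$, so it is positive.

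By (C) and Lemma~\ref{lem:cont}, $D_{\Zp}>0$. Now apply Lemma~\ref{lem:closure} to the constant sequence of systems. The upper bound follows from compactness, and $\Delta^*_I$ is treated in the same way.
\end{proof}

\section{Necessary conditions}\label{sec:nec}

\begin{lem}\label{lem:nonzero}
Suppose that the shift has $N$ distinct positive eigenvalues on $\mathcal U$, with real eigenvectors $u_0,\dots,u_{N-1}$ numbered so that $\bl_0<\dots<\bl_{N-1}$. Normalize $u_j(0,0)=1$ for $j\ge N$. Then the function $D_{\Zp}$ of the system $a_j=u_j(0,t)$ has no zeros.
\end{lem}

\begin{proof}
Put $\chi(z)=\prod_n(\bl_n-z)/\max(\nu_n^2,1)$. The standard estimates for such products (\cite[Lemma 3.4.2]{Marchenko}, see also \cite[Section 5]{G05}) are
\[
|\chi'(\bl_n)|\asymp(n+1)^{2d},\qquad |\chi(z)|\ge c|z|^{d+1/2}e^{\pi|\im\sqrt z|},
\]
the latter on large circles $|z|=(k+\frac12)^2$. By the residue theorem,
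\[
\cos x\sqrt z=\sum_m\frac{\chi(z)\cos x\sqrt{\bl_m}}{\chi'(\bl_m)(z-\bl_m)},\qquad0\le x\le\pi .
\]
Take $z=\bl_j-i\eta$, so that $\chi(z)=-i\eta\chi'(\bl_j)p_j^{\Zp}(\eta)$. With $f_j=C^+_{\bl_j}\alpha_j$ and $M=M^{\Zp}$ from \eqref{eq:M}, we get
\[
\frac{f_j(x,t)}{\chi'(\bl_j)}=\sum_mM_{mj}(t)\frac{\cos x\sqrt{\bl_m}}{\chi'(\bl_m)} .
\]

Let $D_{\Zp}(t_0)=0$. The matrix in \eqref{eq:Hill} differs from the identity by an absolutely summable one. Hence $M(t_0)c=0$ for some nonzero $c\in l_1$. Put $c_j'=c_j/\chi'(\bl_j)$. Then $\sum c_j'f_j(\cdot,t_0)=0$, all series being absolutely convergent. By Lemma~\ref{lem:transf},
\[
\sum_jc_j'e^{\bl_jt_0}u_j(\cdot,t_0)=0 .
\]
If $d=1$, then $\sum j^2|c_j'|<\infty$. The last series then converges in $\Sob^2$, so the same relation holds for the numbers $w_j(t_0)$. In both cases we have a nontrivial relation between the states, which contradicts Lemma~\ref{lem:asym}(ii).
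\end{proof}

\begin{thm}\label{thm:nec}
The eigenvalues of a problem of type $d$ are real (modulo $2\pi i/T$) and simple. The functions $u_n(0,t)$ and $v_n(0,t)$ have no zeros, and the spectral data satisfy {\rm(A)--(C)}.
\end{thm}

\begin{proof}
Let $\Theta$ be the set of $\theta\in[0,1]$ for which these assertions hold for $\cP^\theta$. The problem $\cP^0$ is time-independent and self-adjoint, and an eigenfunction vanishing at $x=0$ is zero. Thus $0\in\Theta$. Simple real eigenvalues of a real matrix remain simple and real under small real perturbations. Together with Lemmas~\ref{lem:asym} and~\ref{lem:cont}, this shows that $\Theta$ is open. It remains to show that it is closed.

Let $\Theta\ni\theta_k\to\theta$. For $n<N$ choose the Floquet solutions $u_n^k$, $v_n^k$ of $\cP^{\theta_k}$ positive at $x=0$, with states of norm one at $t=0$. They come from $N$-dimensional ordinary differential systems depending continuously on the parameter. So, along a subsequence, they converge to nontrivial Floquet solutions $u_n$, $v_n$ of $\cP^\theta$ with real eigenvalues $\bl_0\le\dots\le\bl_{N-1}$. The periodic factors converge in some norm $\|\cdot\|_r$. The functions $u_n(0,\cdot)$ and $v_n(0,\cdot)$ are nonnegative, and by Lemma~\ref{lem:transf} they are not identically zero.

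The sum
\[
\sum_{n<N}\frac{u_n^k(0,t)v_n^k(0,s)}{[u_n^k,v_n^k]}
\]
can be computed with any pair of dual bases of $\mathcal U$ and $\mathcal V$. It is therefore bounded in $k$ for fixed $t,s$. Its terms are positive, so each is bounded, and consequently $[u_n,v_n]>0$. Since $[u_m,v_n]=0$ for $m\ne n$, the $u_n$ are linearly independent.

By Corollary~\ref{cor:all}, $u^k_{n+1}(0,t)/u^k_n(0,t)$ decreases. In the limit,
\[
u_{n+1}(0,t)u_n(0,s)\le u_n(0,t)u_{n+1}(0,s),\qquad s<t .
\]
If $\bl_n=\bl_{n+1}$, then shifting $t$ by periods extends this inequality to all $s,t$, and it becomes an equality. The two boundary values are then proportional, and so are $u_n$ and $u_{n+1}$ by Lemma~\ref{lem:transf}. This is impossible, so the eigenvalues are distinct.

Lemmas~\ref{lem:nonzero} and~\ref{lem:closure} now give $\min_{I,t}D_I>0$. For $I=\{n\}$ this says that $u_n(0,t)>0$, and the first half of (C) follows. The adjoint problem gives $v_n(0,t)>0$ and the second half. Thus $\theta\in\Theta$, and $\Theta=[0,1]$.
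\end{proof}

\section{Main equation and uniqueness}\label{sec:eq}

Let data satisfying (A) and (B) be given. Write $a_n=e^{-\bl_nt}\alpha_n$ and $b_n=e^{\bl_nt}\beta_n$, so that
\begin{equation}\label{eq:ab}
\alpha_n=1+l_2(n),\qquad\beta_n=\frac2\pi+l_2(n),\qquad\alpha_n\beta_n=\frac2\pi+\frac{l_2(n)}n .
\end{equation}
Put $f_n=C^+_{\bl_n}\alpha_n$, $g_n=C^-_{\bl_n}\beta_n$ and
\begin{equation}\label{eq:F}
F(x,y,t)=\sum_{n=0}^\infty\big(f_n(x,t)g_n(y,t)-e_n(x)e_n(y)\big).
\end{equation}
We write $f\otimes g$ for the operator with kernel $f(x)g(y)$, and $\top$ for transposition. Let $\mathcal F$ be the completion of $C^1([0,\pi]^2)$ in the norm
\[
\max|F|+\max_x\|F_x(x,\cdot)\|_{\Ltwo}+\max_y\|F_y(\cdot,y)\|_{\Ltwo}+\Big\|\frac d{dx}F(x,x)\Big\|_{\Ltwo}.
\]

\begin{lem}\label{lem:F}
The series \eqref{eq:F} converges in $\G(\mathcal F)$ and, for each $t$, in the trace norm. In particular, $1+F=\sum f_n\otimes g_n$ strongly in $\Ltwo(0,\pi)$.
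\end{lem}

\begin{proof}
The function $y=\cos x\sqrt{\nu^2+z}$ satisfies $|y|\le e^{\pi\sqrt{|z|}}$ and
\[
y(x)=\cos\nu x-\frac z\nu\int_0^x\sin\nu(x-s)\,y(s)\,ds .
\]
Iterating once, we get $y=\cos\nu x-\frac{z}{2\nu}x\sin\nu x$ up to a remainder whose $k$th derivative, $k=0,1$, is at most $C\nu^{k-2}|z|^2e^{\pi\sqrt{|z|}}$. With $z=\bl_n-\nu_n^2-i\eta$ this gives
\begin{equation}\label{eq:fn}
f_n=\alpha_n\cos\nu_nx+\frac{l_2(n)}n\,x\sin\nu_nx+r_n,
\end{equation}
where $n^2r_n$ and $n\partial_xr_n$ are $l_2(n)$ as functions with values in $C[0,\pi]$. The same formula holds for $g_n$, with $\beta_n$ in place of $\alpha_n$.

By \eqref{eq:ab}, the $n$th term of \eqref{eq:F} is a combination of
\[
\cos\nu_nx\cos\nu_ny,\qquad x\sin\nu_nx\cos\nu_ny,\qquad y\cos\nu_nx\sin\nu_ny
\]
with coefficients $l_2(n)/n$, plus a remainder which is absolutely summable in $C^1$. The three main series converge in $\mathcal F$ by the orthogonality of the trigonometric functions. Finally, the $n$th term has rank at most two and norm $l_2(n)/n$, which is summable.
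\end{proof}

\begin{thm}\label{thm:uniq}
Let $F$ be built from the spectral data of a problem of type $d$. Then
\begin{equation}\label{eq:GL}
K(x,y,t)+F(x,y,t)+\int_0^xK(x,s,t)F(s,y,t)\,ds=0,\qquad0\le y\le x\le\pi,
\end{equation}
and $K$ is the only continuous solution. The spectral data determine the problem.
\end{thm}

\begin{proof}
Normalize $u_n(0,t)=a_n$ and $v_n(0,t)=b_n$. Up to scalar factors the states are biorthogonal Riesz bases, so $\sum u_n\otimes v_n=1$ in $\Ltwo(0,\pi)$. By Lemma~\ref{lem:transf} this means
\begin{equation}\label{eq:fact}
(1+K)(1+F)(1+L^\top)=1 .
\end{equation}
The kernel of $(1+L^\top)^{-1}-1$ vanishes for $y<x$, which gives \eqref{eq:GL}. Also, \eqref{eq:fact} expresses the compression of $1+F$ to $\Ltwo(0,x)$ as a product of two invertible operators. So \eqref{eq:GL} has no other solution.

The data thus determine $K$, and hence $q$, $h$ and all $u_n$. As $n\to\infty$ we have $|e^{\bl_nt}u_n(\pi,t)|\to1$ and, for $d=1$, $e^{\bl_nt}w_n\to0$. Therefore $H=-\lim\partial_xu_n(\pi,t)/u_n(\pi,t)$. For $d=1$ the $w_n$ are now known. They do not all vanish at any $t$, because the states are complete. So the sequences $\{w_n(t)\}$ and $\{u_n(\pi,t)\}$ are linearly independent, and \eqref{eq:dyn} determines $H_1$ and $\rho$.
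\end{proof}

\section{Reconstruction by spectral data}\label{sec:rec}

Now let $\lambda_n,\gamma_n$ be any real functions satisfying (A)--(C), and define $F$ by \eqref{eq:F}. The kernel $F$ is not symmetric, so the usual positivity argument for \eqref{eq:GL} is not available. We estimate the Fredholm determinant instead.

Let $S\subset\Zp$ omit at most $d$ indices, and put
\[
\tau_S(x,t)=\det\Big(\sum_{n\in S}f_n\otimes g_n\Big)\quad\text{in }\Ltwo(0,x).
\]
Fix $t_0$. The constant data $\{\bl_n,\gamma_n(t_0)\}$ also satisfy (A)--(C). We call them \emph{frozen} and mark the objects built from them by $^\circ$. The frozen operator
\[
\sum_{n\in S}\gamma_n(t_0)^{-1}\cos\big(\sqrt{\bl_n}\,\cdot\big)\otimes\cos\big(\sqrt{\bl_n}\,\cdot\big)
\]
is nonnegative. It is also injective. Indeed, $\{\cos k_nx\}_{n\ge0}$ is a Riesz basis of $\Ltwo(0,\pi)$ whenever the $k_n^2$ are distinct and $\{k_n^2-n^2\}\in l_2$ (see \cite[Proposition 5.1]{G05}), and our cosines contain such a sequence. Hence $\tau_S^\circ(x)>0$.

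\begin{lem}\label{lem:compare}
Let $c_-$ and $c_+$ be the infimum and supremum of $\Delta_I(t_0)\Delta^*_I(t_0)$ over finite $I$. Then $0<c_-\le c_+<\infty$ and
\[
c_-\tau_S^\circ(x)\le\tau_S(x,t_0)\le c_+\tau^\circ_S(x),\qquad0<x\le\pi .
\]
\end{lem}

\begin{proof}
The first assertion follows from Corollary~\ref{cor:all}. For $n>J$ replace $\alpha_n,\beta_n$ by the constants $\alpha_n(t_0),\beta_n(t_0)$. The frozen data do not change. As $J\to\infty$, the new determinants tend to $\tau_S(x,t_0)$ by Lemma~\ref{lem:F}, and the new constants tend to $c_\pm$ by Lemma~\ref{lem:cont}. So we may assume that $\alpha_n$ and $\beta_n$ are constant for $n>J$.

Let $\phi_k(y)$ be the normalized functions $\cos(k\pi y/x)$ in $\Ltwo(0,x)$. The integral of $\phi_k(y)\cos y\sqrt z$ is a constant multiple of $\sqrt z\sin(x\sqrt z)/(z-k^2\pi^2/x^2)$. Thus, for $k<m$,
\[
\int_0^x\phi_k(y)\cos y\sqrt z\,dy=P_k(z)E_m(z),\qquad E_m(z)=\prod_{j\ge m}\Big(1-\frac{x^2z}{\pi^2j^2}\Big),
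\]
where the $P_k$ are real polynomials of degree $m-1$, depending on $m$. Let $\varkappa_m$ be the determinant of their coefficients. Note that $|E_m(z)|\le e^{x\sqrt{|z|}}$ and $E_m(z)\to1$ as $m\to\infty$.

For $n\le J$ and large $m$, define by Fourier series
\[
\tilde a_n=\frac{E_m(-\partial_t)a_n}{E_m(\bl_n)},\qquad\tilde b_n=\frac{E_m(\partial_t)b_n}{E_m(\bl_n)} .
\]
For $n>J$ put $\tilde a_n=a_n$ and $\tilde b_n=b_n$; these are pure exponentials. Then, for every $n$,
\begin{align*}
e^{-\bl_nt}\int_0^x\phi_kf_n\,dy&=E_m(\bl_n)P_k(-\partial_t)\tilde a_n,\\
e^{\bl_nt}\int_0^x\phi_kg_n\,dy&=E_m(\bl_n)P_k(\partial_t)\tilde b_n .
\end{align*}
By the Cauchy--Binet formula, the compression of $\sum_{n\in S}f_n\otimes g_n$ to the span of $\phi_0,\dots,\phi_{m-1}$ has determinant
\begin{equation}\label{eq:CB}
\sum_{I\subset S,\ |I|=m}\Big(\varkappa_m^2V_I^2\prod_{n\in I}\frac{E_m(\bl_n)^2}{\gamma_n}\Big)\Big(\tilde\Delta_I\tilde\Delta_I^*\prod_{n\in I,\ n\le J}\gamma_n\tilde a_n\tilde b_n\Big).
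\end{equation}
Here everything is evaluated at $t_0$, and $\tilde\Delta_I,\tilde\Delta^*_I$ are built from $\tilde a_n,\tilde b_n$.

The first factors in \eqref{eq:CB} are nonnegative, and their sum is the corresponding determinant for the frozen data. As $m\to\infty$, the systems with tildes converge to the original ones. By Lemma~\ref{lem:cont} and the identity $\gamma_na_nb_n=1$, the second factors are $\Delta_I\Delta_I^*+o(1)$, uniformly in $I$. Finally, the determinants of the compressions converge to the Fredholm determinants. This proves the lemma.
\end{proof}

Taking $S=\Zp$, we see that \eqref{eq:GL} has a unique solution $K$ for all $x$ and $t$. Let $L$ solve the same equation with $F^\top$ in place of $F$. Both kernels are real. At $y=x$ both are equal to
\[
-F(x,x)+\big\langle F(x,\cdot),(1+F)^{-1}F(\cdot,x)\big\rangle,
\]
where the inverse and the pairing are taken in $\Ltwo(0,x)$. Define
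\begin{gather*}
q=2\frac d{dx}K(x,x,t),\qquad h=K(0,0,t),\\
\varphi_n=(1+K)f_n,\quad\psi_n=(1+L)g_n,\qquad u_n=e^{-\bl_nt}\varphi_n,\quad v_n=e^{\bl_nt}\psi_n .
\end{gather*}

\begin{lem}\label{lem:sol}
We have $q\in\G(\Ltwo)$, $h\in\G$ and $\varphi_n,\psi_n\in\G(\Sob^2)$. The functions $u_n$ satisfy \eqref{eq:main} and the $v_n$ satisfy the adjoint equation. Both satisfy \eqref{eq:left}, and $\sum\varphi_n\otimes\psi_n=1$.
\end{lem}

\begin{proof}
First regard \eqref{eq:GL} as an equation with an arbitrary kernel $F\in\mathcal F$. After rescaling $[0,x]$ to $[0,1]$, it is a Fredholm equation in $C[0,1]$ depending continuously on $x$. So the set of $F$ for which it is uniquely solvable for all $x$ is open. On this set the continuous kernel $K$ depends holomorphically on $F$. For smooth $F$, differentiation gives
\begin{gather*}
K_x(x,y)+\int_0^xK_x(x,s)F(s,y)\,ds=-F_x(x,y)-K(x,x)F(x,y),\\
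-\frac q2=\frac d{dx}F(x,x)+K(x,x)F(x,x)+\int_0^x\big(K_x(x,s)F(s,x)+K(x,s)F_y(s,x)\big)ds .
\end{gather*}
These formulas extend by continuity and show that $F\mapsto q\in\Ltwo$ is holomorphic too. By Lemma~\ref{lem:F}, $K$, $L$, $q$ and $h$ are of class $\G$ in $t$.

Replace $F$ for a moment by a long partial sum of \eqref{eq:F}. It is smooth and satisfies $F_t=F_{xx}-F_{yy}$ and $F_x(0,y,t)=F_y(x,0,t)=0$. Then \eqref{eq:GL} gives $K_y(x,0,t)=0$. Apply $\partial_x^2-\partial_y^2-\partial_t$ to \eqref{eq:GL} and integrate by parts twice. For $K^\sharp=K_{xx}-K_{yy}-K_t$ the result is
\[
K^\sharp(x,y)+q(x)F(x,y)+\int_0^xK^\sharp(x,s)F(s,y)\,ds=0 .
\]
Uniqueness gives $K^\sharp=qK$, which is \eqref{eq:Kpde}. So $(1+K)f_n$ satisfies \eqref{eq:int}, and this identity passes to the limit of the partial sums. The argument for $v_n$ is the same, and it leads to the same $q$ and $h$ because $L(x,x)=K(x,x)$.

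By the equation for $K$, the left side of \eqref{eq:fact} is the identity plus an operator whose kernel vanishes for $y<x$. By the equation for $L$, this kernel also vanishes for $y>x$. Hence \eqref{eq:fact} holds, and this is the last assertion.
\end{proof}

It remains to find the boundary condition at $x=\pi$. By \eqref{eq:fn} and the Riemann--Lebesgue lemma,
\begin{equation}\label{eq:pi}
(-1)^{n-d}\varphi_n(\pi,t)\to1,\qquad(-1)^{n-d}\psi_n(\pi,t)\to\frac2\pi
\end{equation}
uniformly in $t$. Define $\Phi,\Psi\colon l_2\to\Ltwo(0,\pi)$ by $\Phi c=\sum c_n\varphi_n$ and $\Psi c=\sum c_n\psi_n$. Since $\sum\|f_n-\cos\nu_nx\|^2<\infty$, the operator $\Phi$ is Fredholm of index $d$. Since $\Phi\Psi^\top=1$, it is surjective, and $1-\Psi^\top\Phi$ is a projection onto its kernel. So the matrix
\[
Q_{mn}(t)=\delta_{mn}-\int_0^\pi u_mv_n\,dx
\]
has rank $d$. Let $u,u',v,v'$ denote the sequences of the values of $u_n,\partial_xu_n,v_n,\partial_xv_n$ at $x=\pi$. Green's formula gives
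\begin{equation}\label{eq:Green}
\dot Q+u'\otimes v-u\otimes v'=0 .
\end{equation}

\emph{The case $d=0$.} Here $Q=0$, and $u,v\ne0$ by \eqref{eq:pi}. Hence $u'=-Hu$ and $v'=-Hv$ with a common real periodic function $H$. It lies in $\G$, since $H=-\partial_x\varphi_n(\pi,t)/\varphi_n(\pi,t)$ for large $n$.

\emph{The case $d=1$.} By \eqref{eq:fact}, $(1+F)^{-1}=(1+L^\top)(1+K)$. The formula for the determinant of a rank one perturbation gives
\[
Q_{nn}=1-\langle(1+F)^{-1}f_n,g_n\rangle=\frac{\tau_{\Zp\setminus\{n\}}(\pi,t)}{\tau_{\Zp}(\pi,t)} .
\]
By Lemma~\ref{lem:compare}, for every $t_0$,
\begin{equation}\label{eq:Qnn}
Q_{nn}(t_0)\ge\frac{c_-}{c_+}Q^\circ_{nn}>0 .
\end{equation}
In particular $Q=w\otimes z$, where $w_m=e^{-\bl_0t}Q_{m0}$ and $z_n=e^{\bl_0t}Q_{0n}/Q_{00}$. The functions $e^{\bl_nt}w_n$ and $e^{-\bl_nt}z_n$ belong to $\G$ and tend to zero as $n\to\infty$. By \eqref{eq:pi}, the sequences $w,u$ are linearly independent for every $t$, and so are $z,v$.

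The independence of $z,v$ and \eqref{eq:Green} show that $u'$ and $\dot w$ are combinations of $w$ and $u$:
\begin{equation}\label{eq:bc1}
u'+Hu=\kappa w,\qquad\dot w+\vartheta w=\varrho u .
\end{equation}
The four coefficients are real and periodic, and Cramer's rule, applied locally in $t$, shows that they belong to $\G$. Substituting \eqref{eq:bc1} in \eqref{eq:Green} gives
\begin{equation}\label{eq:bc2}
v'+Hv=\varrho z,\qquad-\dot z+\vartheta z=\kappa v .
\end{equation}

We claim that $\kappa\varrho>0$. For constant data the coefficients are constant and $(\bl_n-\vartheta)^2Q_{nn}=\kappa\varrho\,\varphi_n(\pi)\psi_n(\pi)$. The claim then follows from \eqref{eq:pi} and $Q_{nn}>0$. In general, for large $n$,
\[
w_n(t)=-\int_t^\infty e^{\int_t^s\vartheta}\varrho(s)u_n(\pi,s)\,ds,\qquad
z_n(t)=-\int_{-\infty}^te^{\int_s^t\vartheta}\kappa(s)v_n(\pi,s)\,ds .
\]
With \eqref{eq:pi} this gives $\bl_n^2Q_{nn}(t)\to\frac2\pi\kappa(t)\varrho(t)$. Now \eqref{eq:Qnn} yields $\kappa(t_0)\varrho(t_0)\ge(c_-/c_+)\kappa^\circ\varrho^\circ>0$.

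Replace $w$ by $\kappa w$ and $z$ by $z/\kappa$. Then \eqref{eq:bc1} and \eqref{eq:bc2} become \eqref{eq:dyn} and \eqref{eq:adj}, with $\rho=\kappa\varrho>0$ and $H_1=\vartheta-\dot\kappa/\kappa$.

In both cases we have constructed a problem of type $d$ with Floquet solutions $u_n,v_n$ such that $u_n(0,t)=a_n$, $v_n(0,t)=b_n$ and $[u_m,v_n]=\delta_{mn}$. The numbers $\bl_n$ form a subsequence of its eigenvalues. By Theorem~\ref{thm:nec} both sequences are $(n-d)^2+O(1)$, so they coincide. Together with Theorems~\ref{thm:nec} and~\ref{thm:uniq}, this gives our main result.

\begin{thm}\label{thm:main}
Let $d\in\{0,1\}$ and $1\le\sigma<2$. The map taking a problem of type $d$ to its spectral data is a bijection onto the set of sequences of real $T$-periodic functions $\{\lambda_n,\gamma_n\}_{n\ge0}$ satisfying {\rm(A)--(C)}.
\end{thm}

\begin{exmp}
Let $d=1$, $T=2\pi$ and $|\varepsilon|<1$. Take
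\[
\lambda_0=-1+\frac{\varepsilon\sin t}{1+\varepsilon\cos t},\qquad\gamma_0=\frac1{1+\varepsilon\cos t},
\]
together with $\lambda_n=(n-1)^2$ for $n\ge1$, $\gamma_1=\pi$, and $\gamma_n=\pi/2$ for $n\ge2$. Then $\Delta_I^*=1$ and
\[
(1+\varepsilon\cos t)\Delta_{\{0,\dots,n\}}=1+\varepsilon\re\Big(e^{it}\prod_{k=0}^{n-1}\Big(1+\frac i{k^2+1}\Big)\Big).
\]
So these are spectral data if and only if
\[
|\varepsilon|<\varepsilon_*=\frac{\sinh\pi}{|\sqrt{1+i}\,\sinh(\pi\sqrt{1+i})|}\approx0.615 .
\]
Here $F=f(x,t)\cosh y$, where $f=\cosh x+\varepsilon\re\big(e^{it}\cosh(x\sqrt{1+i})\big)$. With $\tau=1+\int_0^xf(y,t)\cosh y\,dy$ we find
\[
q=-2\partial_x^2\log\tau,\qquad h=-1-\varepsilon\cos t,\qquad\rho=\frac{f_x(\pi,t)\sinh\pi}{\tau(\pi,t)} .
\]
Thus $\varepsilon_*$ is exactly the value at which $\rho$ acquires a zero. For $\varepsilon_*\le|\varepsilon|<1/\sqrt2$, the numbers $\{\lambda_n(t),\gamma_n(t)\}$ satisfy the conditions of \cite{G05} at every instant $t$, and yet no problem has these data. The value $|\varepsilon|=\varepsilon_*$ shows that (C) cannot be weakened to the positivity of each determinant.
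\end{exmp}

\begin{rem}
Replace $1+\varepsilon\cos t$ in the example by a smooth positive function $\alpha$. Since a positive function has no Fourier coefficient larger than its mean, (C) forces $\hat\alpha(\eta)=O(e^{-\pi\sqrt{|\eta|/2}})$. So the Gevrey order two is visible in the condition itself. We make no claim for $\sigma\ge2$.
\end{rem}

\section{On two problems with common eigenvalue functions}\label{sec:twoprob}

In this section $d=0$, and Floquet solutions are normalized so that $u_n(0,t)>0$ and $[u_n,v_n]=1$. The \emph{reflection} of a problem is obtained by the substitution $x\mapsto\pi-x$. A problem is \emph{symmetric} if it equals its reflection, that is, $q(\pi-x,t)=q(x,t)$ and $H=h$.

Apply Theorem~\ref{thm:nec} to the reflections of the problems $\cP^\theta$. It shows that $u_n$ and $v_n$ never vanish at $x=\pi$. By continuity in $\theta$ and Sturm's oscillation theorem for $\cP^0$,
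\begin{equation}\label{eq:sign}
(-1)^nu_n(\pi,t)>0,\qquad(-1)^nv_n(\pi,t)>0 .
\end{equation}

\begin{lem}\label{lem:common}
If two problems have the same functions $u_n(0,t)$, then they have the same functions $v_n(\pi,t)$. If they have the same $v_n(0,t)$, then they have the same $u_n(\pi,t)$.
\end{lem}

\begin{proof}
In the first case the problems have the same $f_n$. The $f_n=(1+K)^{-1}\varphi_n$ form a basis of $\Ltwo(0,\pi)$. Its biorthogonal sequence is
\[
\big((1+K^\top)\psi_n\big)(y)=\psi_n(y)+\int_y^\pi K(x,y)\psi_n(x)\,dx,
\]
which is therefore the same for both problems. Put $y=\pi$. The second case is analogous, with $L$ in place of $K$.
\end{proof}

\begin{thm}\label{thm:sym}
Real periodic functions $\lambda_n$ are the eigenvalue functions of a symmetric problem if and only if
\begin{equation}\label{eq:one}
\lambda_n=n^2+\omega+l_2(n)\ \text{ with }\omega\in\G,\qquad\bl_0<\bl_1<\cdots,\qquad\inf_{n,t}\Delta_{\{0,\dots,n\}}(t)>0 .
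\end{equation}
The symmetric problem is unique.
\end{thm}

\begin{proof}
Necessity is contained in Theorem~\ref{thm:nec}. Let \eqref{eq:one} hold. We first find some problem with these eigenvalue functions. Take $\beta_n=2/\pi$ for $n\le J$ and $\beta_n=2/(\pi\alpha_n)$ for $n>J$. Then (A) and (B) hold. By Lemma~\ref{lem:cont}, $\Delta_I^*\to1$ uniformly as $J\to\infty$, so (C) holds for large $J$. Theorem~\ref{thm:main} gives a problem $\widetilde\cP$ with $\tilde u_n(0,t)=a_n$.

Now put $b_n=(-1)^n\tilde v_n(\pi,t)$ and $\gamma_n=1/(a_nb_n)$. These new data satisfy (A) by \eqref{eq:ends} and (B) by \eqref{eq:sign}. They satisfy (C) by Theorem~\ref{thm:nec}, because the $b_n$ are the values at $x=0$ of the adjoint Floquet solutions of the reflection of $\widetilde\cP$. Let $\cP$ be the problem with $u_n(0,t)=a_n$ and $v_n(0,t)=b_n$.

Lemma~\ref{lem:common}, applied to $\cP$ and $\widetilde\cP$, gives $v_n(\pi,t)=(-1)^nb_n$. Applied to $\cP$ and the reflection of $\widetilde\cP$, it gives $u_n(\pi,t)=(-1)^na_n$. So $\cP$ and its reflection have the same spectral data, and $\cP$ is symmetric.

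For any symmetric problem with $u_n(0,t)=a_n$, the simplicity of the eigenvalues and \eqref{eq:sign} give $v_n(0,t)=(-1)^nv_n(\pi,t)$. This equals $b_n$ by Lemma~\ref{lem:common}, so the problem is $\cP$.
\end{proof}

\section{Reconstruction by two spectra}\label{sec:two}

Consider equation \eqref{eq:main} with the common condition \eqref{eq:left} and with each of the conditions
\begin{equation}\label{eq:ND}
u_x(\pi,t)=0,\qquad u(\pi,t)=0 .
\end{equation}
Extend $q$ to $[0,2\pi]$ by $q(2\pi-x,t)=q(x,t)$, and impose $u_x+hu=0$ at $x=2\pi$. The Floquet solutions of the two problems \eqref{eq:ND} are the restrictions of the even and the odd Floquet solutions of the extended problem. Passing to $u(2x,4t)$ turns the latter into a symmetric problem on $[0,\pi]$ with period $T/4$, and every such problem arises from exactly one pair $q,h$. By \eqref{eq:sign}, its $n$th Floquet solution has parity $(-1)^n$.

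Define the eigenvalue functions $\lambda_n(t)$ and $\mu_n(t)$ of the two problems \eqref{eq:ND} by the first formula in \eqref{eq:data}. Those of the symmetric problem are then
\[
4\lambda_0(4t),\quad4\mu_0(4t),\quad4\lambda_1(4t),\quad4\mu_1(4t),\quad\dots
\]
This rescaling changes the determinants $\Delta_I$ only by the substitution $t\mapsto4t$. Theorem~\ref{thm:sym} therefore takes the following form.

\begin{thm}\label{thm:two}
Real $T$-periodic functions $\{\lambda_n\}$, $\{\mu_n\}$ are the eigenvalue functions of the two problems \eqref{eq:main}, \eqref{eq:left}, \eqref{eq:ND}, for some real $q\in\G(\Ltwo)$ and $h\in\G$, if and only if:
\begin{enumerate}[1)]
\item $\lambda_n=n^2+\omega+l_2(n)$ and $\mu_n=(n+\frac12)^2+\omega+l_2(n)$ with the same $\omega\in\G$;
\item $\bl_0<\bar\mu_0<\bl_1<\bar\mu_1<\cdots$;
\item the determinants built from the merged sequence $\lambda_0,\mu_0,\lambda_1,\mu_1,\dots$ satisfy $\inf_{n,t}\Delta_{\{0,\dots,n\}}(t)>0$.
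\end{enumerate}
The coefficients $q$ and $h$ are uniquely determined.
\end{thm}

\begin{thebibliography}{99}

\bibitem{BPP} Boiti M, Pempinelli F and Pogrebkov A K 2010 Properties of the solitonic potentials of the heat operator, arXiv:1011.2594

\bibitem{Borg} Borg G 1946 Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe \emph{Acta Math.} \textbf{78} 1--96

\bibitem{Buisson} Buisson L 2026 Recovery of coefficients for a convection-diffusion equation from partial data, arXiv:2607.13778

\bibitem{CB} Chitorkin E E and Bondarenko N P 2023 Local solvability and stability for the inverse Sturm--Liouville problem with polynomials in the boundary conditions, arXiv:2309.01184

\bibitem{CK} Choulli M and Kian Y 2012 Stability of the determination of a time-dependent coefficient in parabolic equations, arXiv:1202.5392

\bibitem{CLM94} Chow S-N, Lu K and Mallet-Paret J 1994 Floquet theory for parabolic differential equations \emph{J. Differential Equations} \textbf{109} 147--200

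\bibitem{CLM95} Chow S-N, Lu K and Mallet-Paret J 1995 Floquet bundles for scalar parabolic equations \emph{Arch. Rational Mech. Anal.} \textbf{129} 245--304

\bibitem{Colton} Colton D 1974 Integral operators and reflection principles for parabolic equations in one space variable \emph{J. Differential Equations} \textbf{15} 551--559

\bibitem{Feiz} Feizmohammadi A 2022 An inverse boundary value problem for isotropic nonautonomous heat flows, arXiv:2203.13742

\bibitem{FY} Freiling G and Yurko V 2001 \emph{Inverse Sturm--Liouville Problems and Their Applications} (Huntington, NY: Nova Science)

\bibitem{Friedrichs} Friedrichs K O 1965 \emph{Perturbation of Spectra in Hilbert Space} (Providence, RI: AMS)

\bibitem{Fulton} Fulton C T 1977 Two-point boundary value problems with eigenvalue parameter contained in the boundary conditions \emph{Proc. Roy. Soc. Edinburgh} A \textbf{77} 293--308

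\bibitem{GL} Gel'fand I M and Levitan B M 1955 On the determination of a differential equation from its spectral function \emph{Amer. Math. Soc. Transl.} (2) \textbf{1} 253--304

\bibitem{G05} Guliyev N J 2005 Inverse eigenvalue problems for Sturm--Liouville equations with spectral parameter linearly contained in one of the boundary conditions \emph{Inverse Problems} \textbf{21} 1315--1330, arXiv:0803.0566

\bibitem{G20} Guliyev N J 2020 Essentially isospectral transformations and their applications \emph{Ann. Mat. Pura Appl.} \textbf{199} 1621--1648

\bibitem{Hess} Hess P 1991 \emph{Periodic-Parabolic Boundary Value Problems and Positivity} (Harlow: Longman)

\bibitem{KS} Karlin S and Studden W J 1966 \emph{Tchebycheff Systems: With Applications in Analysis and Statistics} (New York: Interscience)

\bibitem{KW} Kodama Y and Williams L 2012 The Deodhar decomposition of the Grassmannian and the regularity of KP solitons, arXiv:1204.6446

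\bibitem{Krichever} Krichever I M 1989 Spectral theory of two-dimensional periodic operators and its applications \emph{Russian Math. Surveys} \textbf{44}(2) 145--225

\bibitem{LG} Levitan B M and Gasymov M G 1964 Determination of a differential equation by two of its spectra \emph{Uspekhi Mat. Nauk} \textbf{19}(2) 3--63

\bibitem{Marchenko} Marchenko V A 1977 \emph{Sturm--Liouville Operators and Their Applications} (Kiev: Naukova Dumka)

\bibitem{ZS} Zakharov V E and Shabat A B 1974 A scheme for integrating the nonlinear equations of mathematical physics by the method of the inverse scattering problem.~I \emph{Funct. Anal. Appl.} \textbf{8} 226--235

\end{thebibliography}

\end{document}
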